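# Spectral and Scattering Theory of N-Body Hamiltonians with Asymptotically Homogeneous Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-body Schrödinger operators whose interactions are symbols of order zero with arbitrary radial limits at infinity. Their essential spectrum was found by Georgescu and Nistor. For every $N$, we prove the Mourre estimate outside a closed null set of thresholds, which are sums of critical values of the limits and of subsystem eigenvalues. There is no singular continuous spectrum if the limits are analytic or generic. We then show that every absolutely continuous state has an asymptotic speed and escapes along critical directions. For generic pair potentials in dimension at least two, this gives a complete decomposition of the continuous subspace into channels. An explicit three-particle example shows that some cluster channels come from no bound state. The proofs reduce operator inequalities to the pure states of a crossed product, where they become inequalities between continuous functions.

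**Contents.** 1. Introduction. 2. Localizations at infinity and pure states. 3. Vector fields and critical flags. 4. The Mourre estimate. 5. Propagation estimates. 6. Scattering channels.

## 1. Introduction

### 1.1.

Let $X$ be a finite dimensional Euclidean space with unit sphere $\mathbb S$. Let $\mathcal S$ be a finite set of subspaces of $X$ that is stable under intersection and contains $0$ and $X$. For $Y\in\mathcal S$ we identify $X/Y$ with $X^Y:=Y^\perp$ and write $x=x_Y+x^Y$.

A *symbol* is a smooth function $v$ such that $|\partial^\gamma v(x)|\le C_\gamma\langle x\rangle^{-|\gamma|}$ for all $\gamma$ and $\lim_{r\to+\infty}v(rx)$ exists for all $x\ne0$. No rate of convergence is assumed. By Ascoli's theorem, the convergence holds with all derivatives, locally uniformly in $x\neq0$. We consider
$$H=p^2+V,\qquad p=-i\nabla,\qquad V(x)=\sum_{Y\in\mathcal S}v_Y(x^Y),\tag{1.1}$$
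where $v_Y$ is a real symbol on $X^Y$ with radial limit $h_Y$, and $v_X=0$. For $Z\in\mathcal S$ put
$$V^Z=\sum_{Y\supset Z}v_Y,\quad H^Z=(p^Z)^2+V^Z,\quad I_Z(x)=\sum_{Y\not\supset Z}h_Y(x^Y),\quad Z^\circ=Z\setminus\bigcup_{Y\not\supset Z}Y .$$
The operator $H^Z$ acts in $L^2(X^Z)$ and is again of the form (1.1), with $H^X=0$ on $\mathbb C$. The sets $Z^\circ$ partition $X$. The localization of $H$ at infinity in the direction $\omega\in\mathbb S\cap Z^\circ$ is $p_Z^2+H^Z+I_Z(\omega)$.

We call this direction *critical* if $\nabla I_Z(\omega)\perp Z$, and we denote by $\mathrm{Cr}$ the set of critical directions. By induction on $\dim X$, define
$$\mathcal R=\{(\omega,\lambda):\ Z\in\mathcal S,\ \omega\in \mathrm{Cr}\cap Z^\circ,\ \lambda-I_Z(\omega)\in\Theta(H^Z)\},$$
$$\mathcal T=\{\lambda:\ (\omega,\lambda)\in\mathcal R\text{ for some }\omega\},\qquad \Theta=\Theta(H)=\mathcal T\cup\sigma_{\rm p}(H).$$
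Here $\sigma_{\rm p}$ is the set of eigenvalues. The points of $\mathcal T$ are the *thresholds*.

**Theorem 1.1.**

(a) *The set $\mathcal T$ is closed and has Lebesgue measure zero.*

(b) *$H$ satisfies a Mourre estimate at every $E\notin\mathcal T$. The eigenvalues outside $\mathcal T$ have finite multiplicity and accumulate only in $\mathcal T$. For $s>1/2$, the limits $\langle x\rangle^{-s}(H-E\mp i0)^{-1}\langle x\rangle^{-s}$ exist in norm, locally uniformly in $E\notin\Theta$.*

(c) *If the $h_Y$ are real analytic, then $\mathcal T$ is countable and $H$ has no singular continuous spectrum.*

(d) *For arbitrary $h_Y$, let $\mathcal S'\subset\mathcal S$ contain all $Y$ with $h_Y\ne0$. Then the conclusion of* (c) *holds for $H+\sum_{Y\in\mathcal S'}\ell_Y\cdot x^Y/\langle x^Y\rangle$, for almost every choice of the vectors $\ell_Y\in X^Y$.*

The proof is in Section 4. The conjugate operator depends on $E$. The generator of dilations fails on whole intervals (Remark 4.1).

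### 1.2.

Our second result describes the evolution. We write $\psi_t=e^{-itH}\psi$ and $\hat x=x/|x|$, and we take limits in norm as $t\to+\infty$.

**Theorem 1.2.**

(a) *There is an injective self-adjoint operator $\Gamma\ge0$ in $\mathcal H_{\rm ac}$, commuting with $H$, such that*
$$e^{itH}f(|x|/2t)\psi_t\to f(\Gamma)\psi\qquad(f\in C_0(\mathbb R),\ \psi\in\mathcal H_{\rm ac}).$$
*The spectrum of $\Lambda:=H-\Gamma^2$ is contained in $\mathcal T$.*

(b) *If $\chi\in C(\mathbb S)$, $f\in C_{\rm c}(\mathbb R)$, and $\operatorname{supp}\chi\times\operatorname{supp}f$ does not meet $\mathcal R$, then $\chi(\hat x)f(\Lambda)\psi_t\to0$ for all $\psi\in\mathcal H_{\rm ac}$.*

(c) *For $(\omega,\lambda)\in\mathcal R$ with $\omega\in Z^\circ$, let $\mathcal H_{\omega,\lambda}$ be the space of $\psi\in\mathcal H_{\rm ac}$ such that $\Lambda\psi=\lambda\psi$ and $(\chi(\hat x)-\chi(\omega))\psi_t\to0$ for all $\chi\in C(\mathbb S)$. If $\psi\in\mathcal H_{\omega,\lambda}$ has bounded energy, then*
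$$\big(p_Z-\omega\sqrt{H-\lambda}\,\big)\psi_t\to0,\qquad \big(H^Z+I_Z(\omega)-\lambda\big)\psi_t\to0 .$$

(d) *If $\mathrm{Cr}$ is totally disconnected, the asymptotic velocity exists: $e^{itH}f(x/t)e^{-itH}$ converges strongly on $\mathcal H_{\rm ac}$ for all $f\in C_0(X)$. If $\mathrm{Cr}$ and $\mathcal T$ are countable, then*
$$L^2(X)=\mathcal H_{\rm pp}\oplus\bigoplus_{(\omega,\lambda)\in\mathcal R}\mathcal H_{\omega,\lambda}.\tag{1.2}$$

Thus all directions contribute to the essential spectrum, but only the critical ones carry scattering states. For particles, the last hypothesis is generic.

**Corollary 1.3.** *Consider $N$ particles of arbitrary masses in $\mathbb R^d$, $d\ge2$, with the centre of mass removed. Let the pair potentials be $v_{ij}(y)+\ell_{ij}\cdot y/\langle y\rangle$, where $y=x_i-x_j$ and the $v_{ij}$ are arbitrary real symbols. For almost every $(\ell_{ij})$, there is no singular continuous spectrum, the asymptotic velocity exists, and* (1.2) *holds.*

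### 1.3.

Channels of isolated bound states are described by wave operators. Let $\omega\in Z^\circ$ be an isolated point of $\mathrm{Cr}$. Let $\kappa$ be a simple isolated eigenvalue of $H^Z$ with normalized eigenfunction $u$, and put $\lambda=I_Z(\omega)+\kappa$. Choose a real symbol $U$ on $X$ that equals $V-V^Z$ for large $x$ in a conic neighborhood of $\omega$. On $L^2(Z)$ define the two-body operator
$$K=p_Z^2+\kappa+\bar U,\qquad \bar U(y)=\int_{X^Z}U(y+w)|u(w)|^2dw .$$
It is of the form (1.1), with the family of subspaces $\{0,Z\}$.

**Theorem 1.4.** *The map $f\mapsto\lim e^{itH}\big((e^{-itK}f)\otimes u\big)$ exists and is unitary from $\mathcal H_{\omega,\lambda}(K)$ onto $\mathcal H_{\omega,\lambda}(H)$.*

The channels for which $\lambda-I_Z(\omega)$ is a threshold of $H^Z$ cannot be omitted from (1.2).

**Example 1.5.** Take three particles of mass $1/2$ in $\mathbb R^3$, orthonormal vectors $\xi,\xi'$, and $0<g<1$. Let
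$$v_{13}(y)=v_{23}(y)=-g\,\xi\cdot y/\langle y\rangle,\qquad v_{12}(y)=-g\,\xi'\cdot y/\langle y\rangle .$$
No pair has a bound state. Nevertheless, all scattering states with energy close to $\inf\sigma(H)=-3g$ have $(x_1-x_2)/t\to0$ and $|x_1-x_2|\to\infty$ in probability, and such states exist. See Subsection 6.5.

We note the limits of these results. The interactions are smooth and enter as a sum. For smooth limits with uncountably many critical values, we do not exclude singular continuous spectrum in $\mathcal T$. We construct wave operators only in the setting of Theorem 1.4, and we do not decide which summands of (1.2) vanish.

### 1.4.

Georgescu and Nistor [GN] introduced this class of interactions and computed the essential spectrum. The associated algebras were studied further in [MNP, MP]. It is suggested in [GN, §1.7] that a Mourre estimate could be obtained as in [ABG, §9.4]. By Remark 4.1, the conjugate operator used there does not suffice.

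In the two-body case, localization along critical directions was discovered by Herbst [H]. Agmon, Cruz-Sampedro and Herbst [ACH] proved a Mourre estimate by adding a small vector field to the dilations, an idea we borrow; see also [A] for matrix potentials. The two-body scattering theory was developed by Herbst and Skibsted [HS] and by Hassell, Melrose and Vasy [HMV].

For decaying interactions, the $N$-body Mourre estimate is due to Perry, Sigal and Simon [PSS], following Mourre [M], and the asymptotic velocity is due to Dereziński [D, DG]. Functions of the radial momentum were used as propagation observables by Sigal and Soffer [SS]. Channels without bound states were first found by Yafaev [Y2], for slowly decaying potentials.

To our knowledge, Theorems 1.1 and 1.2 are new for every $N\ge3$ when the radial limits are not constant. The difficulty is that the intercluster forces are of order $1/t$ along the motion, and hence not integrable, and that they act at every scale of the cluster hierarchy.

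### 1.5.

Section 2 reduces positivity at a given energy to positivity on eigenvectors of localizations at infinity. This replaces the induction over graded algebras of [ABG]. Section 3 computes commutators on these eigenvectors. Section 4 proves Theorem 1.1. The main propagation estimate is Theorem 5.4, from which the remaining results are deduced in Section 6.

## 2. Localizations at infinity and pure states

Put $\rho=\langle x\rangle$. Let $\mathcal A$ be the algebra generated by the functions $v(x^Y)$, where $Y\in\mathcal S$ and $v$ is a symbol on $X^Y$. It is stable under differentiation. Let $\mathcal D$ be the algebra of differential operators with coefficients in $\mathcal A$, and let $\mathcal E$ be the uniform closure of $\mathcal A$.

The crossed product $\mathscr E=\mathcal E\rtimes X$ is realized on $L^2(X)$ as the closed span of the operators $u(x)\varphi(p)$ with $u\in\mathcal E$ and $\varphi\in C_0(X)$ [GN, §2]. It contains the ideal $\mathscr K$ of compact operators.

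A *flag* is a sequence $\alpha=(\omega_1,\dots,\omega_l)$ of unit vectors, $l\ge0$, such that $\omega_j\perp Z_{j-1}$. Here $Z_0=0$ and $Z_j$ is the smallest element of $\mathcal S$ containing $\omega_1,\dots,\omega_j$. The *type* of $\alpha$ is $Z=Z_l$. A nonempty flag is thus a direction $\omega=\omega_1$ followed by a flag of $H^{Z_1}$. Put
$$r_j=n^{l+1-j},\qquad x_n=\sum_j r_j\omega_j\in Z .$$
If $Y\not\supset Z$, there is a unique $j$ with $Y\supset Z_{j-1}$ and $Y\not\supset Z_j$, and then $x_n^Y/r_j\to\omega_j^Y\ne0$. Let $V_j$ and $I_j$ be the sums of the $v_Y$ and of the $h_Y$ over the $Y$ with a given $j$. Put $I(\alpha)=\sum_jI_j(\omega_j)$.

For $u\in\mathcal E$, the limit $u_\alpha(x)=\lim_n u(x_n+x)$ exists and depends only on $x^Z$. We write $u(\alpha)=u_\alpha(0)$. For example, $V_\alpha=V^Z+I(\alpha)$.

The spectrum of $\mathcal E$ is the closure of $X$ in the product of the spherical compactifications of the $X^Y$. Its points are the characters $u\mapsto u_\alpha(w)$, $w\in X^Z$ (compare [GN, §6.3]). Indeed, a sequence $y_n\to\infty$ has a subsequence with $\hat y_n\to\omega_1$. This determines the limit of the coordinates with $Y\not\supset Z_1$, and one repeats the argument with $y_n^{Z_1}$.

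The finite coordinates of such a character are those with $Y\supset Z$, and $\omega_j$ is its coordinate of index $Z_{j-1}$. Hence the character determines $(\alpha,w)$. The flags of type $Z$, identified with the characters $(\alpha,0)$, form a compact space $\Omega_Z$. Let $\Omega$ be the disjoint union of the $\Omega_Z$ with $Z\ne0$. The functions $\omega$, $I(\alpha)$ and $u(\alpha)$ are continuous on $\Omega$.

For $\alpha\in\Omega_Z$ and $k\in Z$, the formula
$$\pi_{\alpha,k}\big(u(x)\varphi(p)\big)=u_\alpha(x^Z)\,\varphi(k+p^Z)$$
defines a representation of $\mathscr E$ in $L^2(X^Z)$. For $D\in\mathcal D$, let $D_{\alpha,k}$ be obtained by the same substitutions. In particular, $H_{\alpha,k}=k^2+I(\alpha)+H^Z$.

Elements of $\mathcal E$ and bounded continuous functions of $p$ are multipliers of $\mathscr E$. The Neumann series for the resolvent of $H$ therefore shows that, if $\theta\in C_{\rm c}(\mathbb R)$ and $D\in\mathcal D$ has order at most two,
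$$D\theta(H)\in\mathscr E,\qquad \pi_{\alpha,k}(D\theta(H))=D_{\alpha,k}\,\theta(H_{\alpha,k}).$$

The next lemma is a standard instance of the imprimitivity theorem; compare [MNP, MP].

**Lemma 2.1.** *Every irreducible representation of $\mathscr E$ that vanishes on $\mathscr K$ is equivalent to some $\pi_{\alpha,k}$ with $\alpha\in\Omega$.*

*Proof.* The representation comes from an irreducible covariant pair: a spectral measure on the spectrum of $\mathcal E$ and a unitary representation of $X$. The flag of a character is a translation invariant Borel function, so it is almost everywhere constant. The spectral measure is thus carried by one orbit $\{\alpha\}\times X^Z$. The translations by $Z$ then commute with the whole representation and are given by a character $k$ of $Z$. The Stone–von Neumann theorem on $X^Z$ identifies the representation with $\pi_{\alpha,k}$. The empty flag gives the identity representation, which is excluded. ∎

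**Proposition 2.2.** *Let $E\in\mathbb R$ and $S=S^*\in\mathscr E$. Assume that $\langle u,\pi_{\alpha,k}(S)u\rangle>0$ whenever $\alpha\in\Omega$, $u\ne0$ and $H_{\alpha,k}u=Eu$. Then there are an open interval $J\ni E$ and constants $c,C>0$ such that*
$$1_J(H)\,(S-c+C\rho^{-2})\,1_J(H)\ge0 .$$

*Proof.* Otherwise there are unit vectors $\phi_n$, with spectral support within $1/n$ of $E$, such that
$$\langle\phi_n,S\phi_n\rangle+n\|\rho^{-1}\phi_n\|^2<1/n .$$
In particular, $\phi_n\to0$ weakly. Choose $f\in C_{\rm c}(\mathbb R)$ with $0\le f\le1$ that equals $1$ only at $E$. Consider the positive functionals $\varphi$ on $\mathscr E$ with $\|\varphi\|\le1$, $\varphi(\mathscr K)=0$ and $\varphi(f(H))=1$. They form a weak\* compact face of the set of positive functionals of norm at most one. A limit point of the vector states $\phi_n$ lies in this face and has $\varphi(S)\le0$.

The minimum of $\varphi(S)$ on the face is attained at an extreme point, which is a pure state. Its GNS representation is irreducible and vanishes on $\mathscr K$, so it is some $\pi_{\alpha,k}$. The cyclic vector satisfies $f(H_{\alpha,k})u=u$, that is, $H_{\alpha,k}u=Eu$. This contradicts the hypothesis. ∎

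## 3. Vector fields and critical flags

Let $\mathcal V$ be the space of smooth real vector fields $a$ on $X$ with the following two properties:

- the entries of the Jacobian $a'$ belong to $\mathcal A$;
- for each $Y\in\mathcal S$, we have $a^Y(x)=M_Y(x)x^Y$ for some matrix $M_Y$ over $\mathcal A$.

This space contains the radial field $x$ and is stable under multiplication by real symbols on $X$. If $a\in\mathcal V$, then $a\cdot\nabla$ maps $\mathcal A$ into itself. So commutation with $A_a=\frac12(a\cdot p+p\cdot a)$ preserves $\mathcal D$ and does not raise the order. We have
$$C_a:=i[H,A_a]=\sum_{j,l}p_j(\partial_ja_l+\partial_la_j)p_l-\tfrac12\Delta\operatorname{div}a-a\cdot\nabla V .$$
Define continuous functions on $\Omega$ by
$$L_a=a'(\alpha),\qquad m_a=(a/\rho)(\alpha),\qquad Q_a=-(a\cdot\nabla V)(\alpha).$$
The function $(a/\rho)_\alpha$ is the constant $m_a$, and $m_a\in Z$ because $a(x_n)\in Z$. Moreover, $(x\cdot\nabla u)(\alpha)=0$ for all $u\in\mathcal A$, as one checks on generators. Taking $u=V$ and $u=a/\rho$ gives
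$$Q_x=0,\qquad L_a\omega=m_a.\tag{3.1}$$

**Lemma 3.1.** *Let $\alpha\in\Omega_Z$, $k\in Z$, and let $u$ be a normalized eigenvector of $H^Z$. Then*
$$\langle u,p^Zu\rangle=0,\qquad \langle u,(C_a)_{\alpha,k}u\rangle=2k\cdot L_ak+Q_a .$$

*Proof.* Let $c$ be a vector field and $\phi$ a function on $X^Z$. Assume that their derivatives of positive order are bounded and that $c\cdot\nabla V^Z$ is bounded. Then
$$\langle u,i[H^Z,A_c+\phi]u\rangle=0.\tag{3.2}$$
This is clear for compact supports, and follows in general by cutting off at radius $R$ and using dominated convergence. Taking $c=0$ and $\phi$ linear gives the first assertion.

The fields $a(x_n+x)-a(x_n)$ converge to a field $\tilde a$ with Jacobian $(a')_\alpha$. This Jacobian is invariant under $Z$, so $\tilde a(x)=L_ax_Z+\tilde a(x^Z)$. Since $x_n\in Z$, we have $|\tilde a^Y(x)|\le C|x^Y|$ for $Y\supset Z$. In particular, $L_aZ\subset Z$.

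For $Y\not\supset Z$, the gradient of $a\cdot\nabla v_Y$ is $O(\langle x^Y\rangle^{-1})$, so its localization is constant. Hence $(a\cdot\nabla V)_\alpha=\tilde a\cdot\nabla V^Z-Q_a$, and
$$(C_a)_{\alpha,k}=2k\cdot L_ak+Q_a+i[H^Z,A_c+\phi],$$
where $c$ and $\phi$ are the restrictions to $X^Z$ of $\tilde a^Z$ and $k\cdot\tilde a$. Now apply (3.2). ∎

A flag is *critical* if $\nabla I_j(\omega_j)\perp Z_j$ for all $j$, that is, if each $\omega_j$ is a critical direction of $H^{Z_{j-1}}$. Unwinding the definition of $\mathcal R$ gives
$$\mathcal R=\{(\omega,\,I(\alpha)+\kappa):\ Z\neq0,\ \alpha\in\Omega_Z\text{ critical},\ \kappa\in\Theta(H^Z)\}.\tag{3.3}$$
The same set is obtained if one allows only $\kappa\in\sigma_{\rm p}(H^Z)$.

**Lemma 3.2.** (i) *If $\alpha\in\Omega$ is critical, then $Q_a(\alpha)=0$ for all $a\in\mathcal V$.*

(ii) *If $\Sigma\subset\Omega$ is compact and contains no critical flag, then $Q_b>0$ on $\Sigma$ for some $b\in\mathcal V$.*

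*In particular, the set of critical flags and the set $\mathrm{Cr}$ are compact.*

*Proof.* (i) For $Y\supset Z$ we have $a^Y(x_n)=0$. Next, $\nabla V_j$ takes values in $X^{Z_{j-1}}$, and $r_j\nabla V_j(x_n)\to\nabla I_j(\omega_j)\perp Z_j$. Since $a^{Z_{j-1}}(x_n)=O(r_j)$ and $a^{Z_j}(x_n)=o(r_j)$, we get $(a\cdot\nabla V_j)(x_n)\to0$.

(ii) We use induction on $\dim X$. Here and below, a function $\chi\in C^\infty(\mathbb S)$ is identified with the symbol that equals $\chi(\hat x)$ times a fixed radial cutoff vanishing near $0$. Fix $\omega\in\mathbb S\cap Z_1^\circ$. Let $\chi=1$ near $\omega$, with support disjoint from all $Y\not\supset Z_1$.

If $\omega$ is not critical, choose $\xi\in Z_1$ with $\xi\cdot\nabla I_{Z_1}(\omega)<0$ and put $b=\chi|x|\xi$. Then $Q_b=-\xi\cdot\nabla I_{Z_1}(\omega)>0$ at every flag starting with $\omega$.

If $\omega$ is critical, the $\alpha'$ with $(\omega,\alpha')\in\Sigma$ form a compact set of noncritical flags of $H^{Z_1}$. The induction hypothesis gives a field $b_1$ on $X^{Z_1}$ for this set. Put $b=\chi\,b_1(x^{Z_1})$. Since $b\cdot\nabla(V-V^{Z_1})=O(|x^{Z_1}|/|x|)$, we have $Q_b(\omega,\alpha')=Q_{b_1}(\alpha')>0$.

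In both cases $b\in\mathcal V$. The conditions on $b'$ and on $b^Y$ for $Y\supset Z_1$ are immediate. For the other $Y$, write $x=(x\otimes x^Y/|x^Y|^2)\,x^Y$ on the support of $\chi$.

By compactness, $Q_b>0$ at all flags of $\Sigma$ whose first vector is close to $\omega$. We finish with a partition of unity on $\mathbb S$, using $Q_{\chi b}=\chi(\omega)Q_b$. ∎

## 4. The Mourre estimate

We shall use the following elementary fact twice.

(∗) Let $q,q'$ be continuous on a compact space, with $q\ge0$ and $q'>0$ at the zeros of $q$. Then $q+\varepsilon q'>0$ for small $\varepsilon>0$.

*Proof of Theorem 1.1.* (a), (b). By induction on $\dim X$, we may assume that $\Theta(H^Z)$ is closed for $Z\ne0$. These sets are bounded from below. Our phase space is
$$P=\bigsqcup_{Z\ne0}\Omega_Z\times Z\times\Theta(H^Z).$$
The energy $k^2+I(\alpha)+\kappa$ of a point $z=(\alpha,k,\kappa)$ is a proper continuous function on $P$. Let $P_E$ be its compact level set at $E$. Every eigenvector of an operator $H_{\alpha,k}$ with eigenvalue $E$ determines a point of $P_E$.

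By (3.3) and Lemma 3.2, $\mathcal R$ and $\mathcal T$ are closed. For a fixed chain $Z_1\subset\dots\subset Z_l$, the numbers $I(\alpha)$ with $\alpha$ critical are critical values of the smooth function $\sum_jI_j(y_j)$ on an open subset of $\prod_j(Z_j\cap X^{Z_{j-1}})$. They form a null set by Sard's theorem. Since eigenvalues are countable, $\mathcal T$ is null.

Let $E\notin\mathcal T$. By (3.3), the points of $P_E$ with $k=0$ have noncritical flags. Lemma 3.2 gives $b\in\mathcal V$ with $Q_b>0$ at these points. By (∗) and (3.1), the field $a=x+\varepsilon b$ satisfies, for small $\varepsilon>0$,
$$2k\cdot L_ak+Q_a=2k^2+\varepsilon\,(2k\cdot L_bk+Q_b)>0\quad\text{on }P_E .$$
By Lemma 3.1, Proposition 2.2 applies to $\theta(H)C_a\theta(H)$, where $\theta=1$ near $E$. We obtain the Mourre estimate
$$1_J(H)\,i[H,A_a]\,1_J(H)\ge c\,1_J(H)+\text{compact}.$$

The unitary group of $A_a$ preserves the Sobolev space $\mathcal H^2$, and the first two commutators of $H$ with $A_a$ are bounded from $\mathcal H^2$ to $L^2$. Under these conditions, Mourre's theorem [M], [ABG, Ch. 7] gives the following. Compact subsets of $J$ contain finitely many eigenvalues, counted with multiplicity. Away from them, the resolvent has locally uniform boundary values between the weights $\langle A_a\rangle^{-s}$, $s>1/2$.

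Since $\langle A_a\rangle^s\theta(H)\rho^{-s}$ is bounded for $0\le s\le1$, this proves (b). It also shows that $\Theta(H)$ is closed, which completes the induction.

(c) A real analytic function has countably many critical values [So]. Hence $\Theta$ is countable, and by (b) the spectrum is absolutely continuous outside $\Theta$.

(d) It suffices to show that each of the finitely many functions $I_j$ has countably many critical values. We have $I_j=(h+\ell)\circ\Phi$, where $\Phi(y)=(y^Y/|y^Y|)_Y$ and $Y\in\mathcal S'$ runs over the subspaces occurring in $I_j$. Here $h=\sum h_Y$, and $\ell$ is the linear form given by the $\ell_Y$.

The map $\Phi$ is smooth and semialgebraic. Its domain is therefore a countable union of submanifolds, each mapped submersively onto a submanifold $M$ of the product of spheres. A critical point of $I_j$ is mapped to a critical point of one of the functions $(h+\ell)|_M$. For almost every $\ell$ all of these are Morse functions, and so have countably many critical points. ∎

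**Remark 4.1.** Let $E=I(\alpha)+\kappa$ with $\kappa\in\sigma_{\rm p}(H^Z)$, and suppose that $Q_a(\alpha)=0$. Applying $\pi_{\alpha,0}$ and Lemma 3.1, we see that $A_a$ does not satisfy a Mourre estimate at $E$. So $\mathcal T$ is exactly the set of energies at which all $a\in\mathcal V$ fail. Since $Q_x=0$, the generator of dilations fails on all the sets $I_Z(Z^\circ)+\sigma_{\rm p}(H^Z)$ with $Z\ne0$.

## 5. Propagation estimates

An operator $W$ is *$H$-smooth* if $\int\|W\psi_t\|^2dt\le C\|\psi\|^2$. By Theorem 1.1(b), $\rho^{-1}F(H)$ is $H$-smooth for $F\in C_{\rm c}^\infty(\mathbb R\setminus\Theta)$.

Fix a bounded open interval of energies $J_0$. Fix real $\theta_1,\theta\in C_{\rm c}^\infty(\mathbb R)$ with $\theta_1=1$ on $J_0$ and $\theta=1$ on $\operatorname{supp}\theta_1$. All cutoffs are real, and $F$ is always supported in $J_0\setminus\Theta$. We abbreviate $F(H)$, $\theta(H)$, $\theta_1(H)$ to $F$, $\theta$, $\theta_1$.

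### 5.1. Observables and their commutators

An *observable* is an operator
$$B=B(a,f)=\tfrac12(\rho^{-1}A_a+A_a\rho^{-1})+f,\qquad a\in\mathcal V,\quad f\in C^\infty(\mathbb S,\mathbb R).$$
The radial momentum is $B_0=B(x,0)$. We have $B\in\mathcal D$ and $[\rho^s\mathcal D,B]\subset\rho^{s-1}\mathcal D$. Moreover, $i[H,B]=\rho^{-1/2}N_B\rho^{-1/2}$, where $N_B\in\mathcal D$ has order at most two and
$$N_B\equiv C_a-2(\rho^{-1}x\cdot p)(\rho^{-1}a\cdot p)+2\rho\nabla f\cdot p\pmod{\rho^{-1}\mathcal D}.\tag{5.1}$$
Put $T_B=\theta B\theta$, $T_0=T_{B_0}$ and $\tilde N_B=\theta_1N_B\theta_1$. These are elements of $\mathscr E$.

For $z=(\alpha,k,\kappa)\in P$, write $k=\nu\omega+k'$ with $k'\perp\omega$, and define
$$s_B(z)=m_a\cdot k+f(\omega),\qquad q_B(z)=2k\cdot L_ak'+Q_a+2\nabla f(\omega)\cdot k' .$$
Both are linear in $(a,f)$, and $s_{B_0}=\nu$, $q_{B_0}=2|k'|^2$. Let $u$ be a normalized eigenvector corresponding to $z\in P_E$, with $E\in J_0$. Then (5.1), (3.1) and Lemma 3.1 give
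$$\pi_{\alpha,k}(T_B)u=s_B(z)u,\qquad\langle u,\pi_{\alpha,k}(\tilde N_B)u\rangle=q_B(z).\tag{5.2}$$

Let $\mathcal O^r$ be the class of operators $S$ such that $\rho^{s-r}S\rho^{-s}$ is bounded for every real $s$. Let $\varphi\in C_{\rm c}^\infty(\mathbb R)$ and $D,D'\in\mathcal D$. Since all derivatives of $V$ are bounded, the Helffer–Sjöstrand formula gives
$$D\varphi(H)D'\in\mathcal O^0,\qquad D[\varphi(H),\rho^s]D'\in\mathcal O^{s-1},\qquad D[\varphi(H),B]D'\in\mathcal O^{-1}.$$
Thus $T=T_B$ satisfies $[T,\rho^s]\in\mathcal O^{s-1}$. By Duhamel's formula and induction on the weight, $e^{i\tau T}\in\mathcal O^0$ with bounds polynomial in $\tau$. Hence, for smooth $g$, we have $g(T)\in\mathcal O^0$, and $[S,T]\in\mathcal O^r$ implies $[S,g(T)]\in\mathcal O^r$.

In particular, the operators $\chi(x)$, $F(H)$ and $g(T_B)$, for all $B$, commute with one another modulo $\mathcal O^{-1}$ and with $\rho^s$ modulo $\mathcal O^{s-1}$. We use this freely.

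The remainders in $\mathcal O^{-2}$ below are unchanged by multiplication on either side by $F_1(H)$, where $F_1\in C_{\rm c}^\infty(J_0\setminus\Theta)$ equals $1$ on $\operatorname{supp}F$. They therefore have the form $F_1\rho^{-1}S\rho^{-1}F_1$ with $S$ bounded, and are integrable along the evolution.

**Lemma 5.1.** *Let $G'=g_1g_2$ with $g_j\in C^\infty_{\rm c}(\mathbb R)$, and put $W_j=\rho^{-1/2}g_j(T_B)F$. Then*
$$F\,i[H,G(T_B)]\,F\equiv W_1^*\tilde N_BW_2\pmod{\mathcal O^{-2}}.$$

*Proof.* Write $T=T_B$ and $R=\theta_1\,i[H,B]\,\theta_1\in\mathcal O^{-1}$. All congruences are modulo $\mathcal O^{-2}$. Since $R\theta=R=\theta R$, we have $RT\equiv RB$ and $TR\equiv BR$. Also $[R,B]\equiv\theta_1[i[H,B],B]\theta_1\equiv0$. Hence $[R,T]\equiv0$.

As $T$ is bounded, we may assume that $G$ has compact support and represent $G(T)$ by the Fourier transform. Use
$$[H,e^{i\tau T}]=i\int_0^\tau e^{i\tau'T}[H,T]e^{i(\tau-\tau')T}d\tau' .$$
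We have $i[H,T]=\theta\,i[H,B]\,\theta\in\mathcal O^{-1}$ and $Fe^{i\tau T}(1-\theta_1)\in\mathcal O^{-1}$. So between the factors $F$ we may replace $i[H,T]$ by $R$. This gives
$$F\,i[H,G(T)]F\equiv FG'(T)RF\equiv Fg_1(T)Rg_2(T)F .$$
Finally, $R\equiv\rho^{-1/2}\tilde N_B\rho^{-1/2}$. ∎

**Lemma 5.2.** *Let $E\in J_0\setminus\Theta$ and $g\in C_{\rm c}^\infty(\mathbb R)$. Assume that $q_B>0$ at all $z\in P_E$ with $s_B(z)\in\operatorname{supp}g$. Then $W=\rho^{-1/2}g(T_B)F$ is $H$-smooth if $F$ is supported close enough to $E$.*

*Proof.* Choose $g_1=1$ on $\operatorname{supp}g$ such that the hypothesis also holds for $g_1$. For large $M$ we have $q_B+M(1-g_1(s_B))^2>0$ on $P_E$. By (5.2), Proposition 2.2 applies to
$$S=\tilde N_B+M\theta_1(1-g_1(T_B))^2\theta_1 .$$
Take $F,F_1$ supported in the resulting interval, and apply the inequality to the vectors $F_1W\psi$. Both $F_1W-W$ and $(1-g_1(T_B))F_1W$ belong to $\mathcal O^{-3/2}$. Hence $W^*\tilde N_BW\ge cW^*W$ modulo $\mathcal O^{-2}$. With $G'=g^2$, Lemma 5.1 gives
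$$F\,i[H,G(T_B)]\,F\ge cW^*W-CF_1\rho^{-2}F_1 .$$
Integrate along the evolution and use that $G$ is bounded. ∎

### 5.2. The main estimate

Lemma 5.2 requires strict positivity on a whole level set of $s_B$. We obtain it by moving the given point to a level that contains no critical radial motion.

**Lemma 5.3.** *Let $z_0\in P_E$ have first direction $\omega_0$ and radial momentum $\nu_0$, with $(\omega_0,E-\nu_0^2)\notin\mathcal R$. Then there is an observable $B$ such that $q_B>0$ on $\{z\in P_E:s_B(z)=s_B(z_0)\}$.*

*Proof.* All points considered lie in $P_E$. By (3.3), those with $\omega=\omega_0$, $\nu=\nu_0$ and $k'=0$ have noncritical flags. Lemma 3.2 and compactness give $b\in\mathcal V$ and $\delta>0$ such that
$$Q_b\ge\delta\quad\text{if}\quad|\omega-\omega_0|,\ |\nu-\nu_0|,\ |k'|\le\delta .$$
Let $\chi\in C^\infty(\mathbb S)$ be supported in $|\omega-\omega_0|\le\delta$, with $0\le\chi\le1$ and $\chi(\omega_0)=1$. For $0\le\beta'\le\beta$ put
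$$B_1=B(x+\beta\chi^2b,\ \beta'\chi^2).$$
Since $|L_{\chi^2b}|+|\nabla\chi^2|\le C\chi$, we have
$$|s_{B_1}-\nu|\le C\beta\chi^2,$$
$$q_{B_1}\ge2|k'|^2-C\beta\chi|k'|+\beta\chi^2Q_b\ge|k'|^2+\beta\chi^2(Q_b-C'\beta).$$
Fix $\beta>0$ small, with $C\beta<\delta/4$. Treating the cases $|k'|\le\delta$ and $|k'|>\delta$ separately, we find that on $\{|\nu-\nu_0|\le\delta\}$ the function $q_{B_1}$ is nonnegative and vanishes only where $k'=0$ and $\chi=0$.

The number $\mu=s_{B_1}(z_0)$ is an affine function of $\beta'$ with slope one. Since $\mathcal T$ is closed and null, we can choose $\beta'$ and $0<\delta'<\delta/4$ such that $E-s^2\notin\mathcal T$ for $|s-\mu|\le\delta'$.

On the compact set $P'=\{|s_{B_1}-\mu|\le\delta'\}$ we have $|\nu-\nu_0|\le\delta$, so $q_{B_1}\ge0$. At a zero of $q_{B_1}$ in $P'$ we have $k'=0$ and $s_{B_1}=\nu$. Hence $I(\alpha)+\kappa=E-\nu^2\notin\mathcal T$, and $\alpha$ is not critical.

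Choose $b_2\in\mathcal V$ with $Q_{b_2}>0$ at these zeros. There $q_{B(b_2,0)}=Q_{b_2}$. By (∗), the observable $B=B_1+\varepsilon B(b_2,0)$ has $q_B>0$ on $P'$ for small $\varepsilon>0$. For small $\varepsilon$, the level set of $s_B$ through $z_0$ lies in $P'$. ∎

**Theorem 5.4.** *Let $\chi\in C^\infty(\mathbb S)$ and $g\in C_{\rm c}^\infty(\mathbb R)$. Assume that*
$$(\omega,E-\nu^2)\notin\mathcal R\quad\text{for all }(\omega,\nu,E)\in\operatorname{supp}\chi\times\operatorname{supp}g\times\operatorname{supp}F .\tag{5.3}$$
*Then $W=\rho^{-1/2}\chi\,g(T_0)F$ is $H$-smooth.*

*Proof.* By a partition of unity, we may assume that $F$ is supported as close as we wish to one energy $E$. Choose cutoffs $\tilde\chi,\tilde g$ that equal $1$ on the supports of $\chi,g$ and still satisfy (5.3).

By Lemma 5.3 and compactness, there are finitely many pairs $(B_j,g_j)$ satisfying the hypothesis of Lemma 5.2 such that $\sum_jg_j(s_{B_j})^2>0$ at all points of $P_E$ with $\omega\in\operatorname{supp}\tilde\chi$ and $\nu\in\operatorname{supp}\tilde g$. Hence Proposition 2.2 applies to
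$$S=\theta_1\Big(\sum_jg_j(T_{B_j})^2+(1-\tilde\chi)^2+(1-\tilde g(T_0))^2\Big)\theta_1 .$$
Apply it to the vectors $F_1W\psi$, as before. Modulo $\mathcal O^{-3/2}$ we have
$$(1-\tilde\chi)W\equiv0,\qquad(1-\tilde g(T_0))W\equiv0,\qquad g_j(T_{B_j})W\equiv\chi g(T_0)W_j,$$
where $W_j=\rho^{-1/2}g_j(T_{B_j})F$. Therefore
$$W^*W\le C\sum_jW_j^*W_j+CF_1\rho^{-2}F_1 ,$$
and Lemma 5.2 finishes the proof. ∎

Take $g=1$ on the spectrum of $T_0$. Commuting $D\theta_1$ to the left, for $D\in\mathcal D$, we obtain that
$$\rho^{-1}DF\quad\text{and}\quad\rho^{-1/2}\chi DF\quad\text{are $H$-smooth if }\operatorname{supp}\chi\cap\mathrm{Cr}=\emptyset.\tag{5.4}$$

## 6. Scattering channels

By Theorem 1.1, $\mathcal H_{\rm ac}$ is the spectral subspace of $\mathbb R\setminus\Theta$. Call $\psi$ *localized* if its spectral support is a compact subset of $\mathbb R\setminus\Theta$. For such a vector, we choose $J_0$ to contain this support. If $\psi\in\mathcal H_{\rm ac}$ and $S\in\mathcal O^{-1}$, then $S\psi_t\to0$.

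We use Kato's criterion: if $S$ is bounded and $i[H,S]$ is a finite sum of products $W_1^*W_2$ of $H$-smooth operators, then $e^{itH}Se^{-itH}$ converges strongly.

### 6.1. The asymptotic speed

*Proof of Theorem 1.2(a).* Let $\psi$ be localized and let $\varepsilon>0$. For $E$ in its spectral support, the set $\mathcal N_E=\{\nu:E-\nu^2\in\mathcal T\}$ is closed and null. So there is a function $G$ with $G'\in C_{\rm c}^\infty(\mathbb R\setminus\mathcal N_E)$ and $\|G(T_0)-T_0\|\le\varepsilon$. If $F$ is supported close to $E$, then Lemma 5.1 and Theorem 5.4 show that Kato's criterion applies to $FG(T_0)F$.

Choose finitely many such pairs $(G_j,F_j)$, with $\sum F_j^2\le1$ and equality on the spectral support of $\psi$. Then
$$T_0\psi_t=\sum_jF_jT_0F_j\psi_t+o(1),\qquad\Big\|\sum_jF_j\big(T_0-G_j(T_0)\big)F_j\Big\|\le\varepsilon .$$
Hence $e^{itH}T_0\psi_t$ converges. Since $B_0\psi_t-T_0\psi_t=[B_0,\theta]\psi_t\to0$, the limit
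$$\Gamma\psi:=\lim e^{itH}B_0\psi_t$$
exists. The operator $\Gamma$ is symmetric, commutes with the evolution, and is bounded on bounded energy ranges. It thus defines a self-adjoint operator in $\mathcal H_{\rm ac}$ commuting with $H$. By polynomial approximation, $g(T_0)\psi_t-g(\Gamma)\psi_t\to0$ for continuous $g$.

Since $i[H,\rho]=2B_0$, we get $e^{itH}(\rho/2t)\psi_t\to\Gamma\psi$ for localized $\psi\in D(\rho)$. These vectors form a core for $\Gamma$, because $F(H)$ preserves $D(\rho)$. The resolvent identity now gives the limit formula in (a), and $\Gamma\ge0$.

Let $\chi,g,F$ satisfy (5.3), and let $\eta\in C_{\rm c}^\infty(\mathbb R)$. Put
$$\phi=g(\Gamma)F\psi,\qquad n(t)=\|\eta(\rho/2t)\chi\,\phi_t\|^2 .$$
Then $n(t)\le Ct\,\|\rho^{-1/2}\chi g(T_0)F\psi_t\|^2+o(1)$. Theorem 5.4 gives
$$\int_t^{2t}n(s)\,\frac{ds}s\to0.\tag{6.1}$$
For $\chi=1$ we have $n(t)\to\|\eta(\Gamma)\phi\|^2$, so $\phi=0$. Thus the joint spectral measure of $(H,\Gamma)$ is carried by $\{E-\nu^2\in\mathcal T\}$, which means that $\sigma(\Lambda)\subset\mathcal T$. On $\ker\Gamma$ the spectrum of $H$ lies in the null set $\mathcal T$, so $\ker\Gamma=0$. ∎

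### 6.2. The asymptotic direction

*Proof of Theorem 1.2(b).* In (6.1), take $\eta\in C_{\rm c}^\infty(0,\infty)$. The space and time derivatives of $\eta(\rho/2t)\chi$ are $O(1/t)$, so $|n'(t)|\le C/t$. With (6.1), this implies $n(t)\to0$. Since $\Gamma$ is injective, we can make $\|(1-\eta(\Gamma))\phi\|$ arbitrarily small. Hence $\chi\phi_t\to0$.

The vector $f(\Lambda)\psi$ is a limit of finite sums of such vectors $\phi$, with $E-\nu^2$ arbitrarily close to $\operatorname{supp}f$ on $\operatorname{supp}F\times\operatorname{supp}g$. As $\mathcal R$ is closed, (b) follows, first for smooth and then for continuous $\chi$. ∎

*Proof of Theorem 1.2(c).* The space $\mathcal H_{\omega,\lambda}$ is closed and invariant under the evolution, and $\Gamma=\sqrt{H-\lambda}$ on it. By density, we may assume that the spectral support of $\psi$ is a compact subset of $(\lambda,\infty)$. Then $x/2t$ concentrates on a compact segment of $\mathbb R_+\omega$.

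Choose $\zeta\in C_{\rm c}^\infty(X)$, equal to $1$ near this segment and supported away from all $Y\not\supset Z$. Put $\zeta_t=\zeta(x/2t)$. The vectors $\psi_t$ are bounded in every Sobolev space. By interpolation, $(1-\zeta_t)\psi_t$ tends to zero in all of them, and so do the terms containing derivatives of $\zeta$. For $\xi\in Z$ put
$$y(t)=e^{itH}\zeta_t\,\frac{\xi\cdot x}{2t}\,\psi_t,\qquad w(t)=e^{itH}\zeta_t\,(\xi\cdot p)\,\psi_t .$$
Then $y(t)\to(\xi\cdot\omega)\Gamma\psi$ and $ty'=w-y+o(1)$. Also $\|w'\|\le C/t$, since $\xi\cdot\nabla V=O(1/t)$ on the support of $\zeta_t$.

Integrating over $[t,(1+\delta)t]$ gives $\|w(t)-y(t)\|\le C\delta+o(1)$ for every $\delta>0$. Hence $(p_Z-\omega\Gamma)\psi_t\to0$ in $L^2$, and by interpolation in $\mathcal H^1$. Applying this also to $\Gamma\psi$, we get $(p_Z^2-\Gamma^2)\psi_t\to0$. Finally, $(V-V^Z-I_Z(\omega))\psi_t\to0$, which gives the second relation. ∎

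*Proof of Theorem 1.2(d).* Let $\chi\in C^\infty(\mathbb S)$ be locally constant near $\mathrm{Cr}$. We have $i[H,\chi]=p\cdot\nabla\chi+\nabla\chi\cdot p$, so by (5.4) Kato's criterion applies to $F\chi F$. If $\mathrm{Cr}$ is totally disconnected, the restrictions of these functions are dense in $C(\mathrm{Cr})$. On the other hand, (b) implies
$$\limsup\|\chi(\hat x)\psi_t\|\le\max_{\mathrm{Cr}}|\chi|\cdot\|\psi\|\qquad(\chi\in C(\mathbb S),\ \psi\in\mathcal H_{\rm ac}).$$
Hence $e^{itH}\chi(\hat x)e^{-itH}$ converges strongly on $\mathcal H_{\rm ac}$ for every $\chi\in C(\mathbb S)$.

The limits form a representation of $C(\mathbb S)$ commuting with $H$ and $\Gamma$, that is, a direction observable $\omega^+$. The asymptotic velocity is $2\Gamma\omega^+$. By (b), the joint spectral measure of $(\omega^+,\Lambda)$ is carried by $\mathcal R$. If $\mathrm{Cr}$ and $\mathcal T$ are countable, this measure is atomic and $H$ has no singular continuous spectrum. This proves (1.2). ∎

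### 6.3. Systems of particles

*Proof of Corollary 1.3.* By Theorem 1.1(d), it remains to show that $\mathrm{Cr}$ is countable for almost every $\ell$. Let $Z$ correspond to $n\ge2$ clusters with positions $y_1,\dots,y_n$. The manifold $M=\mathbb S\cap Z^\circ$ has dimension $d(n-1)-1$.

The function $I_Z$ factors through the map $\Phi=((y_i-y_j)/|y_i-y_j|)_{i<j}$. So $dI_Z(y)$ lies in the annihilator $\mathcal N_y\subset T_y^*M$ of $\ker d\Phi_y$. The affine map $\ell\mapsto dI_Z(y)$ is onto $\mathcal N_y$.

A non-collinear configuration is infinitesimally determined, up to translation and dilation, by these directions. Indeed, this holds for a nondegenerate triangle, and every further point forms a nondegenerate triangle with one of its sides. So $\mathcal N_y=T_y^*M$ at such configurations.

The collinear configurations form a submanifold of dimension $d+n-3$, on which $\ker d\Phi_y$ has dimension $n-2$. There $\mathcal N$ has rank $(d-1)(n-1)$, which exceeds this dimension by $(d-2)(n-2)\ge0$. By parametric transversality, for almost every $\ell$ the zeros of the section $dI_Z$ of $\mathcal N$ are discrete in each of the two parts of $M$. ∎

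### 6.4. Wave operators

*Proof of Theorem 1.4.* Write $y=x_Z$ and $w=x^Z$. Since $\kappa$ is isolated, $u$ is a Schwartz function and the reduced resolvent $R_\kappa$ of $H^Z$ preserves the Schwartz space. We use the first adiabatic correction
$$u_1(y)=-R_\kappa\,U(y+\cdot)\,u .$$
It satisfies $(H^Z-\kappa)u_1=-(U-\bar U)u$. Since $R_\kappa u=0$, we have $\partial_y^\gamma u_1=O(\langle y\rangle^{-1-|\gamma|})$ in the Schwartz space of $X^Z$.

Let $\chi(y)$ be a conic cutoff on $Z$ that equals $1$ near $\omega$. We take its support so small that $\omega$ is the only critical direction of $H$ or $K$ in it. Put $\mathcal Jf=\chi f\,(u+u_1)$. Then
$$(H\mathcal J-\mathcal JK)f=[p_Z^2,\chi(u+u_1)]f+\chi f\,(U-\bar U)u_1+(V-V^Z-U)\mathcal Jf .$$
For large $y$, the last term is supported in $|w|\ge c|y|$.

Let $\chi_1\in C^\infty(\mathbb S)$ equal $1$ near the directions in the support of $\nabla\chi$ and vanish near the critical directions of $H$ and $K$. We obtain
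$$|\langle\psi,(H\mathcal J-\mathcal JK)f\rangle|\le C\|\rho^{-1/2}\chi_1\psi\|\,\|\langle y\rangle^{-1/2}\chi_1\nabla f\|+C\|\rho^{-1}\psi\|\,\|\langle y\rangle^{-1}f\|_{\mathcal H^1}.$$
By (5.4), applied to $H$ and to $K$, all four factors are locally smooth outside a closed null set of energies. The two-space version of Kato's criterion [Y1, §4.5] then shows that $e^{itH}\mathcal Je^{-itK}$ and $e^{itK}\mathcal J^*e^{-itH}$ converge strongly on the absolutely continuous subspaces, and that the limits intertwine $H$ and $K$.

Let $f\in\mathcal H_{\omega,\lambda}(K)$ and $f_t=e^{-itK}f$. Then $\mathcal Jf_t-f_t\otimes u\to0$, so the map in the theorem exists and is isometric. It preserves the energy, the asymptotic direction and the asymptotic speed. Its range therefore lies in $\mathcal H_{\omega,\lambda}(H)$.

Conversely, let $\psi\in\mathcal H_{\omega,\lambda}(H)$ have bounded energy. By Theorem 1.2(c), $(H^Z-\kappa)\psi_t\to0$. Hence $\psi_t-(\mathcal J^*\psi_t)\otimes u\to0$. So $\psi_t-f_t\otimes u\to0$, where $f=\lim e^{itK}\mathcal J^*\psi_t$. The same three conserved quantities show that $f\in\mathcal H_{\omega,\lambda}(K)$. ∎

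### 6.5. A threshold channel

We verify Example 1.5. The pair Hamiltonians are $-2\Delta_y+v_{ij}(y)$, and $|y\cdot\nabla v_{ij}|\le g|y|^{-2}$. For an eigenvector $u$, the virial identity (3.2) and Hardy's inequality give $4\|\nabla u\|^2\le4g\|\nabla u\|^2$. So the pairs have no eigenvalues, and their thresholds are $\pm g$. The functions $I_Z$ are semialgebraic, so $\mathcal T$ is finite.

We have $H\ge-3g$. Let $Z=\{x_1=x_2\}$, and let $\omega\in Z$ be the direction with $x_1-x_3\in\mathbb R_+\xi$. Then $I_Z(\omega)=-2g$, so $(\omega,-3g)\in\mathcal R$. By [GN, Proposition 1.3], $\sigma(H)=[-3g,\infty)$.

No other direction has the threshold $-3g$:

- On $X^\circ$, it would require $x_1-x_3,\,x_2-x_3\in\mathbb R_+\xi$ and $x_1-x_2\in\mathbb R_+\xi'$, which is impossible.
- On $\{x_1=x_3\}$ and $\{x_2=x_3\}$, all thresholds are at least $-(1+\sqrt2)g$.
- On $Z$, the function $I_Z$ takes the value $-2g$ only in the direction $\omega$.

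Let $J$ be the open interval between $-3g$ and the next threshold. By Theorem 1.1, $1_J(H)\mathcal H_{\rm ac}\ne0$. Since $\Lambda\le H$, Theorem 1.2(a) and (b) show that this space is contained in $\mathcal H_{\omega,-3g}$.

For its elements, $(x_1-x_2)/t\to0$ in probability and $(H^Z+g)\psi_t\to0$. As $-g$ is not an eigenvalue of $H^Z$, local compactness gives, for every $R$,
$$\big\|1_{\{|x_1-x_2|\le R\}}\,1_{[-g,-g+\varepsilon]}(H^Z)\big\|\to0\qquad(\varepsilon\to0).$$
Hence $1_{\{|x_1-x_2|\le R\}}\psi_t\to0$, as claimed. ∎
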